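\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\bbG}{\mathbb G}\newcommand{\bbP}{\mathbb P}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}\newcommand{\fs}{\mathfrak s}\newcommand{\one}{\mathbf 1}
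\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator{\NChow}{NChow}\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\Num}{Num}\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\sGal}{sGal}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}\DeclareMathOperator{\id}{id}

\begin{document}
\title[Disconnected noncommutative motivic Galois groups]{Noncommutative numerical motives,\\ perfect complexes on projective spaces,\\ and disconnected motivic Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcolli and Tabuada constructed a surjection from the noncommutative motivic super-Galois group onto the kernel $\Ker(t)$ of the Tate character of the classical one. Let the base field be transcendental over $\bbQ$, or of transcendence degree at least two over a finite field. We show, unconditionally, that their homomorphism lifts to a surjection onto $\Ker(t)\times G$, for every linearly reductive super-group $G$ generated by its identity component and its involutions. In particular, the noncommutative motivic super-Galois group of $\bbC$ is disconnected. It maps onto every non-abelian finite simple group, and every linearly reductive super-group is a quotient of one of its open subgroups of index at most two. The motives are obtained by patching perfect complexes on a projective space and evaluating them on classes in $K_2$.
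\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Noncommutative motives}
Let $k$ be a field and $F=\overline{\bbQ}$. Kontsevich's category $\NChow(k)_F$ of noncommutative Chow motives is the pseudo-abelian envelope of the category of smooth proper dg categories, with morphisms $K_0(\cA^\op\otimes\cB)_F$. Dividing by the ideal $\cN$ of numerically trivial morphisms gives the category $\NNum(k)_F$. Marcolli and Tabuada \cite[Thm.~1.2]{MT} proved that this semi-simple category is neutral super-Tannakian when $k$ has characteristic zero. Positive characteristic was treated by Tabuada \cite{Tab}. A super-fiber functor thus defines an affine super-group $\sGal(\NNum(k)_F)$.

Call a motive \emph{commutative} if it is a summand of the motive of a smooth projective $k$-scheme. Commutative motives form the full subcategory $(\Num(k)_F/_{-\otimes\bbQ(1)})^\natural$. Its super-Galois group is identified in \cite{MT,Tab} with the kernel of the Tate character $t$ of $\sGal(\Num(k)_F)$, and we denote it by $\Ker(t)$. Restriction gives the comparison homomorphism
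\begin{equation}\label{eq:comparison}
c\colon \sGal(\NNum(k)_F)\twoheadrightarrow \Ker(t).
\end{equation}
In \cite[Thm.~1.7]{MT} this surjection is obtained with explicit fiber functors, assuming the standard conjectures $C$, $D$ and their noncommutative analogues $C_{NC}$, $D_{NC}$. With an abstract fiber functor no conjecture is needed; compare \cite{Tab}.

\subsection*{Motivating questions}
Classically, all finite quotients of the motivic Galois group in characteristic zero are expected to come from Artin motives \cite{Serre}. For instance, the Hodge conjecture implies that the motivic Galois group of $\bbC$ is connected. Andr\'e and Kahn \cite[Lemme~19.4.1]{AK} showed that, for Tannakian categories, passing to numerical equivalence preserves connectedness. Heidersdorf \cite{Hei} pointed out that their result does not cover super-groups. This suggests two questions.

\smallbreak
{\bf Question I:} \textit{How large is the kernel of the comparison homomorphism?}

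{\bf Question II:} \textit{Is $\sGal(\NNum(k)_F)$ connected when $k$ is algebraically closed? If not, which finite groups are among its quotients?}

\subsection*{Statement of results}
We say that $k$ has \emph{Kronecker dimension at least two} if it is transcendental over $\bbQ$, or has transcendence degree at least two over $\mathbb F_p$. For an algebraic super-group $G$, let $G^+$ be the open subgroup generated by the identity component and by the elements of order two of $G(F)$.

\begin{theorem}\label{thm:main}
Let $k$ be a field of Kronecker dimension at least two, and $G$ a linearly reductive algebraic super-group over $F$.
\begin{itemize}
\item[(i)] If $G=G^+$, there is a surjective homomorphism
$$\sGal(\NNum(k)_F)\twoheadrightarrow \Ker(t)\times G$$
whose first component is $c$.
\item[(ii)] If $G=G^+\Delta$ for a finite subgroup $\Delta\subset G(F)$ which is a Galois group over $k$, then $G$ is a quotient of $\sGal(\NNum(k)_F)$.
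\end{itemize}
\end{theorem}

Part (i) strengthens \eqref{eq:comparison} and addresses {\bf Question I}. It places no condition on the Galois theory of $k$, so it also applies to {\bf Question II}.

\begin{corollary}\label{cor:components}
Let $k$ have Kronecker dimension at least two, for example $k=\bbC$. Let $\mathbf G$ be either $\sGal(\NNum(k)_F)$ or the kernel of $c$.
\begin{itemize}
\item[(i)] Every finite group generated by involutions is a quotient of $\pi_0(\mathbf G)$. This includes the symmetric groups and the non-abelian finite simple groups.
\item[(ii)] Every linearly reductive algebraic super-group, and in particular every finite group, is a quotient of an open subgroup of $\mathbf G$ of index at most two.
\end{itemize}
\end{corollary}

Thus $\NNum(\bbC)_F$ contains connected \'etale algebras of every degree, although $\bbC$ has no finite extensions. The proof needs a large supply of smooth proper dg categories, which the following result provides.

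\begin{theorem}\label{thm:cones}
For every field $k$, the category $\NChow(k)_F$ is stable under shifts and cones inside the category of localizing motives with coefficients in $F$.
\end{theorem}

Theorem~\ref{thm:cones} is proved in \S\S\ref{sec:gluing}--\ref{sec:cones}. In \S\ref{sec:patching} we construct a perfect complex on a projective space whose invariant tensors are those of $G$. In \S\ref{sec:K2} we turn it into a motive.

The results leave two things undecided. We do not prove that the hypothesis on $G$ is necessary; for example, we do not decide whether $\bbZ/3$ is a quotient when $k=\bbC$. For fields algebraic over a global or finite field we only obtain a surjection onto $\Ker(t)\times\bbG_m$; see Remark~\ref{rk:all}.

Several ideas come from elsewhere. The gluing of \S\ref{sec:gluing} is modeled on the gluing of Fukaya categories of surfaces along boundary circles \cite{PS}. Surfaces like that of \S\ref{sec:surface} occur as degenerations of surfaces of class VII \cite{Nak}. The construction of \S\ref{sec:patching} imitates Harbater's patching of Galois covers \cite{Har}, and its local model for an involution is an algebraic surgery in the sense of Ranicki \cite{Ran}.

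\medbreak
\noindent\textbf{Conventions:} We keep $F=\overline{\bbQ}$ throughout. Algebraic super-groups are affine and of finite type, and surjective means faithfully flat. In a rigid $F$-linear $\otimes$-category with $\mathrm{End}(\one)=F$, we write $\cN$ for the ideal of those $f$ with $\mathrm{tr}(gf)=0$ for all $g$. We use the super-Tannakian formalism of \cite{Del}. In particular, $\Rep(G,z)$ denotes the representations on which $z\in G(F)$ acts as the parity.

\section{Localizing motives}\label{sec:loc}
This section fixes notation and records two lemmas on orbit categories. We work in the $\infty$-category of dg categories up to Morita equivalence, so dg categories are taken to be pretriangulated and idempotent complete. A \emph{localization} is a Verdier quotient followed by idempotent completion. Bimodules over $\cA$ are viewed as colimit-preserving endofunctors of $\Ind(\cA)$. Then $\cA$ is smooth exactly when $\Nat(\id,-)$ commutes with direct sums.

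Let $U$ be the universal invariant of dg categories over $k$ which preserves filtered colimits and sends exact sequences to cofiber sequences. Let $\Mot(k)$ be its target. By \cite{CT1,CT2}, $U$ is symmetric monoidal, the unit $\one$ is compact, and the spectrum of maps $\one\to U(\cA)$ is the nonconnective $K$-theory $K(\cA)$. Hence $\NChow(k)_F$ is the full subcategory of the homotopy category of $\Mot(k)_F$ formed by the summands of the $U(\cA)_F$ with $\cA$ smooth and proper.

For an autoequivalence $a$ of $\cA$, let $\cA/a$ be the homotopy orbit category. It is generated by the objects of $\cA$, with morphism complexes $\bigoplus_{j\in\bbZ}\cA(X,a^jY)$. There is an assembly map
$$U(\cA)_{h\bbZ}=\cone(1-U(a))\longrightarrow U(\cA/a).$$

\begin{theorem}[{Kirstein--Kremer \cite[Thm.~A, Cor.~C]{KK}}]\label{thm:KK}
The assembly map $K(\cA)_{h\bbZ}\to K(\cA/a)$ has a natural retraction. It is an equivalence if $a$ is exact for a bounded $t$-structure with noetherian heart.
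\end{theorem}

\begin{lemma}\label{lem:split}
Let $\cA$ be smooth and proper, and $M=(U(\cA)_\bbQ)_{h\bbZ}$. If the assembly map factors through a morphism $\iota\colon M\to N$ with $N$ dualizable in $\Mot(k)_\bbQ$, then $\iota$ has a retraction.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:KK}, the map $K(\cB\otimes\cA)_{h\bbZ}\to K(\cB\otimes(\cA/a))$ has a retraction which is natural in $\cB$. By the universal property of $U$, the map $\Hom(\one,Y\otimes M)\to\Hom(\one,Y\otimes U(\cA/a)_\bbQ)$ is therefore injective for every rational motive $Y$. Take for $Y$ the dual of the fiber of $\iota$. This shows that the map from that fiber to $M$ is zero.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $a$ and $b$ be autoequivalences of $\cA$ and $\cB$. If $\cA$ and $\cB/b$ are smooth, then so is $(\cA\otimes\cB)/(a\otimes b)$.
\end{lemma}
\begin{proof}
The morphism complexes of $\cB/b$ are graded by $j$. Graded bimodules over $\cB/b$ are the same as $\bbZ$-equivariant bimodules over $\cB$, and a graded module is compact if and only if its underlying module is. So $\cB/b$ is smooth if and only if $\id_\cB$ is compact as an equivariant bimodule. Equivariant bimodules are compactly generated by those induced from compact bimodules $P$. The functor $\id_\cA\boxtimes-$ sends such a generator to the bimodule induced from $\id_\cA\boxtimes P$, which is compact. Hence it preserves compact objects, and $\id_\cA\boxtimes\id_\cB$ is compact as an equivariant bimodule.
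\end{proof}

\section{Gluing of smooth dg categories}\label{sec:gluing}
In this section we glue two smooth dg categories into a smooth and proper one. Let $\cS$ be a dg category over $k$ with an invertible class $u\in HH^2(\cS)$.

\begin{definition}
A dg functor $\pi\colon\cD\to\cS$ is a \emph{positive filling} if $\cD$ is smooth, the image of $\pi$ generates $\cS$, and for all $X,Y\in\cD$ the space $H^n\cD(X,Y)$
\begin{itemize}
\item is finite dimensional for all $n$ and vanishes for $n\ll0$;
\item maps isomorphically to $H^n\cS(\pi X,\pi Y)$ for $n\gg0$.
\end{itemize}
A \emph{negative filling} is defined by exchanging $n\ll0$ and $n\gg0$.
\end{definition}

\begin{lemma}\label{lem:filling}
A positive (resp.\ negative) filling is a localization with proper kernel. Moreover, $u^N$ (resp.\ $u^{-N}$) lifts to $HH^*(\cD)$ for all $N\gg0$.
\end{lemma}
\begin{proof}
We treat the positive case. Let $\pi^*\dashv\pi_*$ be the induced functors on Ind-categories. The cone of $\id\to\pi_*\pi^*$ is a bimodule whose values are bounded above. Since $\cD$ is smooth, the map $HH^n(\cD)\to H^n\Nat(\id,\pi_*\pi^*)=H^n\Nat(\pi^*,\pi^*)$ is bijective for $n\gg0$. So $u^N$ lifts to a class $x$ for $N\gg0$.

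For $Y\in\cD$, the degree condition gives $\pi_*\pi^*Y=\mathrm{colim}(Y\xrightarrow{x}Y[2N]\xrightarrow{x}\cdots)$. The cones of the powers of $x$ lie in the kernel $\cP$ of $\pi$. Hence the fiber of $Y\to\pi_*\pi^*Y$ lies in $\Ind(\cP)$, and $\cD/\cP\to\cS$ is fully faithful. The degree conditions also show that $\cP$ is proper.
\end{proof}

\begin{proposition}\label{prop:gluing}
Let $\pi_+\colon\cD_+\to\cS$ be a positive filling and $\pi_-\colon\cD_-\to\cS$ a negative filling. Then $\cC=\cD_+\times_\cS\cD_-$ is smooth and proper.
\end{proposition}
\begin{proof}
Properness follows from the Mayer--Vietoris sequence of morphism complexes.

The kernels $\cP_\pm$ of $\pi_\pm$ embed in $\cC$ as mutually orthogonal subcategories. Localizations are stable under pullback, so the projection $j_\pm\colon\cC\to\cD_\pm$ is a localization with kernel $\cP_\mp$. Let $\Gamma_\pm$ be the projector of $\Ind(\cC)$ onto $\Ind(\cP_\pm)$, and put
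$$L_\pm=j_{\pm*}j_\pm^*=\cone(\Gamma_\mp\to\id),\qquad L_0=L_+L_-=\cone(\Gamma_+\oplus\Gamma_-\to\id).$$
Every bimodule $M$ is functorially an iterated extension of the nine bimodules $EME'$, with $E,E'\in\{\Gamma_+,\Gamma_-,L_0\}$. Seven of these are bimodules over $\cD_+$ or over $\cD_-$. On them $\Nat(\id,-)$ commutes with sums, because $\cD_\pm$ is smooth. It remains to show that $\Nat(\id,-)$ vanishes on $\Gamma_+M\Gamma_-$; the case of $\Gamma_-M\Gamma_+$ is symmetric.

Write $\Gamma_+M\Gamma_-=j_{+*}M'j_-^*$, where $M'\colon\Ind(\cD_-)\to\Ind(\cD_+)$ takes values in $\Ind(\cP_+)$. By adjunction,
$$\Nat(\id,j_{+*}M'j_-^*)=\Nat(B,M'),\qquad B=j_+^*j_{-*}=\pi_{+*}\pi_-^*.$$
Choose lifts $x_\pm\in HH^{\pm2N}(\cD_\pm)$ of $u^{\pm N}$, with $N>0$. Their product $\theta$ acts naturally, in degree zero, on all functors $\Ind(\cD_-)\to\Ind(\cD_+)$. On $B$ it acts as $u^Nu^{-N}=1$. Since $\cP_+$ is proper, $x_+$ is nilpotent on each of its objects. So $\theta$ is locally nilpotent on $\Hom^*(Y,M'X)$ for all $Y\in\cD_+$ and $X\in\cD_-$. Thus $1-\theta$ is zero on $B$ and invertible on $M'$, which forces $\Nat(B,M')=0$.
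\end{proof}

\section{A pinched toric surface}\label{sec:surface}
In this section we construct a pair of fillings. We work over $\bbZ$, in order to use the finiteness of $K_1(\bbZ)$. The symbol $\Coh$ denotes the bounded derived dg category of coherent sheaves.

Let $X$ be the smooth projective toric surface with rays $(1,0)$, $(2,1)$, $(1,1)$, $(0,1)$, $(-1,-1)$ and torus coordinates $x,y$. The curves $E_0$ and $E_\infty$ attached to $(-1,-1)$ and $(2,1)$ are disjoint. Their toric neighborhoods $N_0$ and $N_\infty$ are line bundles over $\bbP^1$, with the following charts:
\begin{align*}
N_0&:\ (s,a)=(y/x,\,1/x)\ \text{ and }\ (s^{-1},a/s),\\
N_\infty&:\ (s,b)=(x/y^2,\,y)\ \text{ and }\ (s^{-1},bs).
\end{align*}
Let $\bbG_m$ act with weight $3$ on $x$ and weight $2$ on $y$. Both coordinates $s$ then have weight $-1$, and so does $ab$.

Identify $E_0$ with $E_\infty$ by means of $s$. By \cite{Fer} we obtain a proper flat $\bbZ$-scheme $Z$ with a $\bbG_m$-action, a normalization $\nu\colon X\to Z$, and a double curve $E=\bbP^1$. The scheme $Z'=N_0\cup_EN_\infty$ is the hypersurface $ab=0$ in the regular scheme $N_0\times_EN_\infty$. The map $Z'\to Z$ is equivariant, \'etale, and an isomorphism over $E$.

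Put $\cD=\Coh^{\bbG_m}(Z)$. The map $\nu$ is an isomorphism away from $E$, and $E$ lifts to $X$. Hence the direct images of equivariant line bundles on $X$ generate both $\cD$ and $\Coh(Z)$. The same holds after base change to a field. If $\chi$ denotes the twist by a generator of the character group, then $\cD/\chi=\Coh(Z)$.

On the hypersurface $Z'$ we have the Eisenbud operator $u$ of degree two \cite{Eis}. Its cones are perfect, and the singularity category $\Coh(Z')/\Perf(Z')$ is obtained by inverting it. As $ab$ has weight $-1$, we can choose $\chi$ so that $u$ is an equivariant transformation $\id\to\chi^{-1}[2]$.

Let $\Phi_i$ be the pullback of $\cO_E(i)$ to the branch $N_0$, with some linearization. Let $\cE$ be the thick subcategory of the equivariant singularity category of $Z'$ generated by $\Phi_0$ and $\Phi_1$. We have $\chi\simeq[2]$ on $\cE$. It contains all the $\Phi_i$, and by the sequence $0\to\cO_{N_\infty}(-E)\to\cO_{Z'}\to\cO_{N_0}\to0$ it also contains the line bundles on $N_\infty$. Restriction therefore gives a functor $\pi\colon\cD\to\cE$ whose image generates $\cE$.

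\begin{lemma}\label{lem:surface}
The pair $(\Phi_0,\Phi_1)$ is a full exceptional collection of $\cE$, and $\cE$ is proper over $\bbZ$. For $\cF,\cF'\in\cD$, the complex $\cD(\cF,\chi^j\cF')$ is perfect for all $j$ and acyclic for $j\gg0$. For $j\ll0$ it maps quasi-isomorphically to $\cE(\pi\cF,\pi\cF')[2j]$.
\end{lemma}
\begin{proof}
Resolve $\cO_{N_0}=\cO_{Z'}/(b)$ by the periodic complex with differentials $b,a,b,\dots$. In positive degrees, the local Ext sheaves from $\Phi_i$ to $\Phi_l$ are then $\cO_E(l-i)u^m$ in degree $2m$ and zero in odd degrees. So $H^*\cE(\Phi_i,\Phi_l)$ is the weight zero part of $H^*(\bbP^1,\cO(l-i))[u^{\pm1}]$. Since $u$ has non-zero weight, the first claim follows.

The high local Ext sheaves between $\cF$ and $\cF'$ are supported on $E$, and $u$ acts invertibly on them. Consequently there is an $m_0$, independent of $j$, such that
$$H^m\cD(\cF,\chi^j\cF')\simeq H^{m+2j}\cE(\pi\cF,\pi\cF')\qquad\text{for }m\geq m_0.$$
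Since $Z$ is proper, $\bigoplus_{m<m_0}\Ext^m_Z(\cF,\cF')$ is finitely generated, and so involves only finitely many weights $j$. Together with the properness of $\cE$, this proves the remaining claims.
\end{proof}

On $\cE$ we have $\chi[-4]\simeq\chi^{-1}$. So $\pi$ induces two functors to $\cS=\cE/\chi=\cE/[2]$:
$$\pi_+\colon\cD_+=\cD/\chi\longrightarrow\cS,\qquad \pi_-\colon\cD_-=\cD/(\chi[-4])\longrightarrow\cS.$$

\begin{proposition}\label{prop:caps}
\begin{itemize}
\item[(i)] After base change to any field, $\pi_+$ is a positive filling and $\pi_-$ is a negative filling.
\item[(ii)] Over $\bbZ$, the image of $K_1(\cD_+)_\bbQ$ in $K_1(\cS)_\bbQ$ is contained in that of $K_1(\cD_-)_\bbQ$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The $j$-th summand of a morphism complex of $\cD_\pm$ maps to $\cE(\pi\cF,\pi\cF')[\pm2j]$. The degree conditions thus follow from Lemma~\ref{lem:surface}. For smoothness we may assume that $k$ is a prime field. Then $\cD_+\otimes k=\Coh(Z_k)$. This is smooth, as is $\Coh$ of any separated scheme of finite type over a perfect field \cite[Thm.~6.3]{Lunts}. Lemma~\ref{lem:smooth}, with $\cA=\Perf(k)$ and $a=[-4]$, shows that $\cD_-\otimes k$ is smooth.

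(ii) By Theorem~\ref{thm:KK}, a class $\theta\in K_1(\cD_+)$ lies in $\pi_1\cone(1-\chi\,|\,K(\cD))$. Its boundary $\beta\in K_0(\cD)$ is fixed by $\chi$, hence by $\chi[-4]$. So $\beta$ is also the boundary of some $\theta'\in\pi_1\cone(1-\chi[-4]\,|\,K(\cD))$. The images of $\theta$ and $\theta'$ in $\pi_1(K(\cE)_{h\bbZ})$ have boundaries $\pi\beta$ and $-\pi\beta$. The boundary map is rationally injective, because $K_1(\cE)=K_1(\bbZ)^2$ is finite. Hence $\theta$ and $-\theta'$ have the same image in $K_1(\cS)_\bbQ$.
\end{proof}

\section{Cones of noncommutative correspondences}\label{sec:cones}
This section contains the proof of Theorem~\ref{thm:cones}.

\begin{proposition}\label{prop:torus}
Let $a$ be an autoequivalence of a smooth proper dg category $\cA$. Then $\cone(1-U(a))_\bbQ$ is a summand of $U(\cC)_\bbQ$ for some smooth proper $\cC$.
\end{proposition}
\begin{proof}
Let $\widetilde Z\to Z$ be the infinite cyclic cover, which is a chain of copies of $X$, and let $T$ be its deck transformation. Let $\widetilde\cD_+$ be the category of coherent complexes on $\widetilde Z$ with proper support. Direct image identifies $\widetilde\cD_+/T$ with $\cD_+$. Put $\widetilde\cS=\bigoplus_\bbZ\cS$ and $\widetilde\cD_-=\bigoplus_\bbZ\cD_-$, with $T$ shifting the summands. Restriction to the lifts of $Z'$ gives an equivariant functor $\widetilde\cD_+\to\widetilde\cS$ which induces $\pi_+$ on orbits.

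The class $[\cO_p]\in K_0(X)$ does not depend on $p\in X(\bbZ)$, since $X$ has a full exceptional collection. Taking corresponding points of $E_0$ and $E_\infty$, we see that its image in $K_0(\widetilde\cD_+)$ is $T$-invariant. It is therefore the boundary of some $\theta_+\in\pi_1(K(\widetilde\cD_+)_{h\bbZ})$. By Proposition~\ref{prop:caps}(ii), some $\theta_-\in K_1(\cD_-)_\bbQ$ has the same image as $\theta_+$ in $K_1(\cS)_\bbQ$.

Now extend scalars to $k$, keeping the notation, and put $\widetilde\cC=\widetilde\cD_+\times_{\widetilde\cS}\widetilde\cD_-$. Since $\pi_-$ is a localization, we have a fiber sequence
$$K(\widetilde\cC)_{h\bbZ}\longrightarrow K(\widetilde\cD_+)_{h\bbZ}\oplus K(\cD_-)\longrightarrow K(\cS).$$
So $(\theta_+,\theta_-)$ lifts rationally to $\pi_1(K(\widetilde\cC)_{h\bbZ})$. The boundary of a lift is a $T$-invariant class in $K_0(\widetilde\cC)_\bbQ$ which maps to $[\cO_p]$. This class underlies an equivariant morphism $\one\to U(\widetilde\cC)_\bbQ$. The functor $R\Gamma\colon\widetilde\cD_+\to\Perf(k)$ is $T$-invariant and sends $\cO_p$ to $k$. We thus have equivariant morphisms
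\begin{equation}\label{eq:retract}
\one\longrightarrow U(\widetilde\cC)_\bbQ\longrightarrow\one
\end{equation}
whose composite is an equivalence.

Let $\cD_+^a=(\cA\otimes\widetilde\cD_+)/(a\otimes T)$. It is smooth by Lemma~\ref{lem:smooth}, and it maps to $(\cA\otimes\widetilde\cS)/(a\otimes T)=\cA\otimes\cS$. Its morphism complexes between generators are
$$\textstyle\bigoplus_j\cA(A,a^jA')\otimes\widetilde\cD_+(\cF,T^j\cF').$$
These sums are finite, because supports are proper. Hence $\cD_+^a$ is a positive filling of $\cA\otimes\cS$, while $\cA\otimes\cD_-$ is a negative one. By Proposition~\ref{prop:gluing}, their fiber product $\cC$ is smooth and proper. The functor induced by $R\Gamma$ factors as
$$(\cA\otimes\widetilde\cC)/(a\otimes T)\longrightarrow\cC\longrightarrow\cD_+^a\longrightarrow\cA/a.$$
Tensor \eqref{eq:retract} with $U(\cA)$ and take homotopy orbits. By naturality of assembly, the assembly map of $(\cA,a)$ factors rationally through $U(\cC)_\bbQ$. Lemma~\ref{lem:split} concludes the proof.
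\end{proof}

\begin{lemma}\label{lem:Serre}
Let $f\colon U(\cB)\to U(\cA)$ be a morphism, with $\cA$ and $\cB$ smooth and proper. Then $\cone(f)$ is a summand of $\cone(1-U(S))$, where $S$ is the Serre functor of some smooth proper dg category.
\end{lemma}
\begin{proof}
Let $g\colon\cB\to\cA$ be a functor, with left adjoint $g^L$. The gluing $\langle\cA,\cB\rangle$, with $\Hom(B,A)=0$ and $\Hom(A,B)=\cA(A,gB)$, is smooth and proper \cite{Orlov}. Let $i,j$ be the two inclusions. Their adjoints satisfy $i^!S=S_\cA i^*$ and $j^!S=S_\cB j^*$. Identify its motive with $U(\cA)\oplus U(\cB)$, by $(i,j)$ in the source and by $(i^!,j^!)$ in the target. Then
\begin{equation}\label{eq:matrix}
1-S=\begin{pmatrix}1-S_\cA&g\\-S_\cB\,g^L&1-S_\cB\end{pmatrix}.
\end{equation}

First glue $\cA$ to itself along $S_\cA\oplus[1]$, and call the result $\cA'$. The matrix \eqref{eq:matrix} becomes $(1-S_\cA)\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. So there is a split epimorphism $\beta\colon U(\cA')\to U(\cA)$ with $\beta(1-S_{\cA'})=0$. Doing the same with $\cB$, we get a split monomorphism $\alpha\colon U(\cB)\to U(\cB')$ with $(1-S_{\cB'})\alpha=0$.

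Choose a section $s$ of $\beta$ and a retraction $r$ of $\alpha$. Represent $sfr$ by a functor $g\colon\cB'\to\cA'$, and let $m$ be the matrix \eqref{eq:matrix} of this gluing. Then
$$m\begin{pmatrix}0\\ \alpha\end{pmatrix}=\begin{pmatrix}s\\0\end{pmatrix}f,\qquad (\beta\ \ 0)\,m=f\,(0\ \ r).$$
Thus $f$ is a retract of $m$ in the homotopy category. The induced composite $\cone(f)\to\cone(m)\to\cone(f)$ is invertible by the five lemma.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:cones}}
It suffices to treat the cone of a morphism $f\colon U(\cB)_F\to U(\cA)_F$. Such an $f$ is defined over a number field, of degree $d$ say. The direct sum of its conjugates is then the extension of scalars of a morphism $U(\cB)_\bbQ^d\to U(\cA)_\bbQ^d$. After clearing denominators, Lemma~\ref{lem:Serre} and Proposition~\ref{prop:torus} show that $\cone(f)$ lies in $\NChow(k)_F$. In particular $\one[1]$ lies there, and so does its dual $\one[-1]$. \qed

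\section{Perfect complexes on projective spaces}\label{sec:patching}
In this section we realize super-groups by patching. Schemes are over $F$. We start with the local models.

\begin{lemma}\label{lem:local}
Let $Y$ be a smooth variety of dimension $n\geq2$, and $y\in Y$ a closed point with ideal sheaf $\fm$. Say that a perfect complex $J$, trivialized on $Y\setminus y$, \emph{contains $1$} if the section $1$ extends to a morphism $\cO_Y\to J$.
\begin{itemize}
\item[(i)] The complex $\fm^{\otimes a}\otimes(\fm^\vee)^{\otimes b}$ contains $1$ if and only if $a\leq b$.
\item[(ii)] There is a perfect complex $L$, trivialized on $Y\setminus y$, such that $L^{\otimes a}\otimes(L^\vee)^{\otimes b}$ contains $1$ if and only if $a+b$ is even.
\end{itemize}
All tensor products and duals are derived.
\end{lemma}
\begin{proof}
(i) We ask for a morphism $\fm^{\otimes b}\to\fm^{\otimes a}$ equal to $1$ away from $y$. It exists if $a\leq b$. Conversely, compose such a morphism with $\fm^{\otimes a}\to\cO$ and take the image on $H^0$. This gives $\fm^b\subset\fm^a$, so $a\leq b$.

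(ii) We may work near $y$, with local coordinates $x_1,\dots,x_n$. Let $T$ be the Koszul resolution of $\cO/(x_1^2,x_2,\dots,x_n)$, and $e\in T^{-1}$ the generator with $de=x_1^2$. Let $\varphi\colon\cO\to T$ send $1$ to $x_1$. The composite $\varphi\varphi^\vee$ corresponds to the cycle $x_1^2(1\otimes1)$ of $T\otimes T$. This is the boundary of the \emph{symmetric} element $\frac12(e\otimes1+1\otimes e)$. Using this null-homotopy, form the convolution $L$ of
$$T^\vee\xrightarrow{\ \varphi^\vee\ }\cO\xrightarrow{\ \varphi\ }T,$$
with $\cO$ in degree zero. Then $L=\cO$ away from $y$. By symmetry there is an isomorphism $L\simeq L^\vee$, which we can take to be $1$ away from $y$. So the even products contain $1$.

If an odd product contained $1$, then contracting pairs of factors would show that $L$ does. Consider the triangle $L\to\cone(\varphi^\vee)\to T$. The cohomology of $T^\vee$ sits in degree $n\geq2$, so $H^0\cone(\varphi^\vee)=\cO$. The image of $H^0(L)$ in $\cO$ is therefore the kernel of $H^0(\varphi)$, which is $\fm$. So $L$ does not contain $1$.
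\end{proof}

Let $G=G^+\Delta$ be linearly reductive, with $\Delta$ finite. By Weissauer's classification \cite[Thm.~6]{Wei}, $G=S\rtimes H$. Here $S$ is a product of connected orthosymplectic groups with Lie super-algebras $\mathfrak{osp}(1|2n_i)$, and $H$ is an ordinary reductive group which permutes the factors. Replacing $\Delta$ by its image in $H=G/S$, we assume from now on that $\Delta\subset H$.

Let $h\colon\bbG_m\to S$ have weights $\pm1$ on the standard representation of each $\mathrm{Sp}(2n_i)$, and be the same on isomorphic factors. It grades $\mathrm{Lie}(S)=\fs_{-2}\oplus\dots\oplus\fs_2$, with odd part $\fs_{-1}\oplus\fs_1$. The element $z=h(-1)$ induces the parity automorphism of $G$. The centralizer of $h$ is the reductive group $C=(\prod\mathrm{GL}(n_i))\rtimes H$. We will use two facts.
\begin{itemize}
\item[(a)] $C$ is generated by $\Delta$ and a finite list $\gamma_1,\dots,\gamma_r$ of involutions and cocharacters. Indeed, $H=H^+\Delta$, and a connected reductive group is generated by tori. We take the list to be stable under inversion.
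\item[(b)] Fix $\xi\in\fs_1$ with non-zero component in each factor. A vector fixed by $C$ and killed by $\xi$ is fixed by $G$. Indeed, it is killed by $\fs_1$ and by $\fs_2=[\fs_1,\fs_1]$. So it is a highest weight vector of weight zero in a semi-simple representation.
\end{itemize}
Choose a faithful $V\in\Rep(G,z)$. For an object $Q$ of a rigid category, write $Q^{a,b}=Q^{\otimes a}\otimes(Q^\vee)^{\otimes b}$.

\begin{proposition}\label{prop:patching}
Let $W$ be a representation of $\Delta$ such that $\bbP=\mathrm{Proj}\Sym W$ has even dimension $n\geq2$ and $\Delta$ acts faithfully on $\bbP$. There are a $\Delta$-equivariant perfect complex $\cV$ on $\bbP$ and a point at which its fiber is the super vector space $V$, with the following property. For all $a,b$, the image of $\Hom^\Delta(\cO,\cV^{a,b})$ in $V^{a,b}$ is $(V^{a,b})^G$.
\end{proposition}
\begin{proof}
Choose points $y_0,\dots,y_r$ in distinct free $\Delta$-orbits. Let $Y$ be the complement of these orbits, and $Y_i=Y\cup\{y_i\}$. The point of the statement will be any point of $Y$. Put $\cL=\cO(-N)[n-1]$, where $N$ will be fixed in Step 4. For a representation $Q=\bigoplus Q_j$ of $C$, graded by the weights of $h$, put $\underline Q=\bigoplus Q_j\otimes\cL^{\otimes j}$. Since $n-1$ is odd, this is compatible with tensor products and the Koszul sign rule. We have $H^0(Y,\cO)=F$, and coherent cohomology of $Y$ vanishes in degrees $\geq n$. Hence
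\begin{equation}\label{eq:sections}
\Hom_Y(\cO,\underline Q)=Q_0\ \oplus\ Q_1\otimes H^{n-1}(Y,\cO(-N)).
\end{equation}

\emph{Step 1: construction.} For $i\geq1$ we extend $\underline Q|_Y$ to a complex $Q\langle i\rangle$ on $Y_i$, using Lemma~\ref{lem:local} at $y_i$.
\begin{itemize}
\item If $\gamma_i$ is an involution, with eigenspaces $Q^\pm$, put $Q\langle i\rangle=\underline{Q^+}\oplus(\underline{Q^-}\otimes L)$.
\item If $\gamma_i$ is a cocharacter, with weight spaces $Q^{(e)}$, put $Q\langle i\rangle=\bigoplus_e\underline{Q^{(e)}}\otimes\fm^{\otimes e}$. Negative powers mean powers of $\fm^\vee$.
\end{itemize}

For $i=0$, take a small affine neighborhood $A$ of $y_0$. Choose a non-zero class $\eta\in H^{n-1}(A\setminus y_0,\cO(-N))=H^n_{y_0}(\cO(-N))$ killed by the maximal ideal. Then $\xi\otimes\eta$ is a morphism $\cO\to\underline{\fs_1}$ on $A\setminus y_0$. Its tensor square vanishes for degree reasons. So it defines an automorphism $1+\xi\otimes\eta$ of $\underline V$, which acts on each $\underline{V^{a,b}}$ by the same formula. Let $V\langle0\rangle$ be obtained by gluing $\underline V|_Y$ to $\underline V|_A$ along this automorphism.

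The translates of the $Y_i$ cover $\bbP$, any two of them meet in $Y$, and $\Delta$ permutes them freely. The complex $\underline V|_Y$ is equivariant. By Zariski descent, the translates of the $V\langle i\rangle$ glue to an equivariant perfect complex $\cV$.

\emph{Step 2: invariant tensors extend.} Let $v\in(V^{a,b})^G$, viewed as a morphism on $Y$ by \eqref{eq:sections}. For $i\geq1$, write $v$ in a basis of eigenvectors for $h$ and $\gamma_i$. Lemma~\ref{lem:local} extends each coordinate to $Y_i$. The tensor $v$ also extends to $Y_0$, because $\xi v=0$. These extensions and their translates glue by Mayer--Vietoris. We then average over $\Delta$.

\emph{Step 3: invariance under $C$.} Conversely, take an equivariant morphism $\cO\to\cV^{a,b}$. Write its restriction to $Y$ as $v+v_1$, according to \eqref{eq:sections}. Its image in the fiber is $v$, which is fixed by $\Delta$. Apply Lemma~\ref{lem:local} to the coordinates of $v$. If $\gamma_i$ is an involution, it shows that $\gamma_i$ fixes $v$. If $\gamma_i$ is a cocharacter, it shows that $v$ has only weights $\leq0$. Since the list is stable under inversion, fact (a) shows that $v$ is fixed by $C$.

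\emph{Step 4: invariance under $\xi$.} The class $v_1$ has a polar part in $(V^{a,b})_1\otimes H^n_y(\cO(-N))$ at each $y\notin Y$. At $y_0$ this polar part is $-\xi v\otimes\eta$. At the translates of $y_0$ it is likewise killed by the maximal ideal.

Let $p\colon V^{a,b}\to\fs_1$ be $C$-equivariant. As in Step 2, $p$ extends to a morphism $V\langle i\rangle^{a,b}\to\fs_1\langle i\rangle$ for each $i\geq1$. So $p(v_1)$ extends to a morphism $\cO\to\fs_1\langle i\rangle$. The sheaf $H^0(\fs_1\langle i\rangle)$ has finite length, since on $Y$ the complex sits in degree $1-n$. Hence the polar part of $p(v_1)$ at $y_i$ is killed by the $d$-th power of the maximal ideal. Here $d\geq1$ can be chosen independently of $a$, $b$, $p$, $N$ and the given morphism. The same holds at the translates of $y_i$.

Fix $N$ so large that some section $\phi$ of $\omega_\bbP(N)$ is non-zero at $y_0$ and vanishes to order at least $d$ at all other points outside $Y$. The class $\phi\,p(v_1)\in\fs_1\otimes H^{n-1}(Y,\omega_\bbP)$ can only have a pole at $y_0$. Its residue there is a non-zero multiple of $p(\xi v)$. The composite
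$$\textstyle H^{n-1}(Y,\omega_\bbP)\longrightarrow\bigoplus_{y\notin Y}H^n_y(\omega_\bbP)\longrightarrow H^n(\bbP,\omega_\bbP)$$
is zero, so $p(\xi v)=0$ for every $p$. Now $\xi v$ lies in the image of the $C$-equivariant map $\fs_1\to V^{a,b}$, $\xi'\mapsto\xi'v$. Since $C$ is reductive, some $p$ is injective on this image. Therefore $\xi v=0$, and $v$ is fixed by $G$ by fact (b).
\end{proof}

\section{From $K_2$ to noncommutative motives}\label{sec:K2}
In this section we convert perfect complexes into motives. Let $k'/k$ be a finite Galois extension with group $\Delta$.

\begin{lemma}\label{lem:K2}
If $k$ has Kronecker dimension at least two, then $K_2(k')_F$ contains infinitely many copies of the regular representation of $\Delta$.
\end{lemma}
\begin{proof}
Field extensions induce injections on $K_2(-)_\bbQ$, by specialization and transfer. So we may assume that $k$ is finitely generated. Then $k$ is the function field of a regular affine curve $\mathrm{Spec}\,A$ over a field containing $\bbQ$ or $\mathbb F_p(x)$. After shrinking, $k'$ is the fraction field of an \'etale algebra $A[T]/(P)$, with $P$ monic.

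Choose $a\in A$ with poles of high order at all points at infinity. Then $P(a)$ has poles at all these points, so it vanishes at some $v\in\mathrm{Spec}\,A$. This point splits completely in $k'$. By weak approximation, the tame symbols above $v$ give an equivariant surjection $K_2(k')\to\bbZ[\Delta]\otimes\kappa(v)^\times$. Finally, $\kappa(v)^\times$ has infinite rank.
\end{proof}

Let $W\subset K_2(k')_F$ be a finite dimensional subrepresentation. Let $\cB_W$ be the category of finite dimensional graded representations $M$ of $\Delta$ with equivariant maps $\delta\colon M_j\to M_{j+1}\otimes W$, such that $\delta^2\colon M_j\to M_{j+2}\otimes\Sym^2W$ vanishes. These are the equivariant graded modules over the exterior algebra of $W^\vee$. With the Koszul sign rule, $\cB_W$ is a rigid symmetric monoidal category.

\begin{lemma}\label{lem:BGG}
Let $\bbP=\mathrm{Proj}\Sym W$. The $\otimes$-functor $\cB_W\to\Perf^\Delta(\bbP)$ sending $M$ to the complex $(M_j\otimes\cO(j),\delta)$ is full and essentially surjective.
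\end{lemma}
\begin{proof}
For trivial $\Delta$, the functor identifies $D^b(\bbP)$ with the stable category of $\cB_W$, by Bernstein--Gelfand--Gelfand \cite{BGG}. In general, fullness follows by averaging. Every equivariant complex is a summand of an induced one, and induced complexes are in the image. The corresponding idempotent lifts, because endomorphism algebras in $\cB_W$ are finite dimensional.
\end{proof}

\begin{proposition}\label{prop:motives}
There is a fully faithful $F$-linear $\otimes$-functor
$$(\cB_W/\cN)^\natural\longrightarrow\NNum(k)_F.$$
If $\Delta$ is trivial, the only commutative simple motive in its image is $\one$.
\end{proposition}
\begin{proof}
Let $R=K(k')\otimes F$. This is a connective commutative algebra with $\Delta$-action and $\pi_0R=F$. Place $W$ in homological degree two. Then $\Sym W$ is a free commutative algebra, so $W\subset\pi_2R$ extends to an equivariant algebra map $\Sym W\to R$. Given $M\in\cB_W$, place $M_j$ in cohomological degree $3j$. Then $(M\otimes\Sym W,\delta)$ is a perfect dg module over $\Sym W$. Extension of scalars gives a $\otimes$-functor $\mu\colon\cB_W\to\Perf(R)^{h\Delta}$.

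The algebra $U(k')_F$ is a $\Delta$-Galois extension of $\one$ in $\Mot(k)_F$, and it contains $\one$ as a summand. So $\Mot(k)_F$ is the category of $\Delta$-equivariant $U(k')_F$-modules. Among all $U(k')_F$-modules, the thick subcategory generated by $U(k')_F$ is $\Perf(R)$. This gives a fully faithful $\otimes$-functor $\Perf(R)^{h\Delta}\to\Mot(k)_F$.

The object $\mu(M)$ has a finite filtration by the $\mu(M_{\geq j})$, with graded pieces $M_j\otimes R[-3j]$. These pieces are shifts of summands of sums of copies of $U(k')_F$. By Theorem~\ref{thm:cones}, $\mu(M)$ lies in $\NChow(k)_F$.

Let $\epsilon=-\otimes_RF$. This $\otimes$-functor computes traces, and $\epsilon\mu(M)$ is the underlying graded space of $M$. We claim that the image of $\Hom(\one,\mu M)$ in $M_0$ is $\Hom_{\cB_W}(\one,M)$. Since $R$ is connective, a class in $\pi_0\mu(M)$ comes from $\mu(M_{\geq0})$. Project it to $\mu(M_{\geq0}/M_{\geq2})$. We see that its image in $M_0$ is killed by the connecting map $M_0\to M_1\otimes\pi_2R$, which is $\delta$. This image is also $\Delta$-invariant. The reverse inclusion is clear, so the claim holds. By duality, morphisms $M\to M'$ and morphisms $\mu M\to\mu M'$ have the same image under $\epsilon$. Hence $\mu$ induces a fully faithful functor modulo $\cN$.

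Now let $\Delta$ be trivial. Let $Y$ be the Chow motive of a smooth projective scheme $X$, and consider $f\colon\mu M\to Y$ and $g\colon Y\to\mu M$. The negative $K$-groups of $X$ vanish, so
$$\Hom(\mu(M_{\geq1}),Y)=0,\qquad\Hom(Y,\mu(M/M_{\geq0}))=0.$$
Thus $f$, restricted to $\mu(M_{\geq0})$, factors through some $f_0\colon M_0\otimes\one\to Y$. Likewise $g$ lifts to $\mu(M_{\geq0})$ and induces some $g_0\colon Y\to M_0\otimes\one$. For any endomorphism $e$ of $Y$, the map $\epsilon(gef)$ is zero on $M_j$ for $j\neq0$, and equals $g_0ef_0$ on $M_0$. Therefore
$$\mathrm{tr}(gef)=\mathrm{tr}(g_0ef_0).$$
Suppose that a simple numerical motive $Q\not\simeq\one$ were a summand of both $\mu M$ and $Y$. We could choose $e$ to be numerically a projector onto $Q$, and $f,g$ such that $\mathrm{tr}(gef)=\dim Q\neq0$. But $ef_0$ is numerically trivial, since $\Hom(\one,Q)=0$. This is a contradiction.
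\end{proof}

\section{Motivic Galois groups}
We now combine the last two sections.

\subsection*{Proof of Theorem~\ref{thm:main}}
We start with (ii). A quotient of a Galois group over $k$ is again one, so we may normalize $\Delta$ as in \S\ref{sec:patching}. Write $\Delta=\mathrm{Gal}(k'/k)$. By Lemma~\ref{lem:K2}, $K_2(k')_F$ contains a representation $W=F[\Delta]\oplus F^m$ of odd dimension at least three, with $m\in\{1,2\}$. Proposition~\ref{prop:patching} provides an equivariant complex $\cV$ on $\mathrm{Proj}\Sym W$. By Lemma~\ref{lem:BGG}, it comes from some $M\in\cB_W$.

Let $\langle M\rangle\subset\cB_W$ be the full subcategory of finite sums of the $M^{a,b}$. By Lemma~\ref{lem:BGG} and Proposition~\ref{prop:patching}, taking the fiber of the associated complex defines a full $\otimes$-functor $\langle M\rangle\to\Rep(G,z)$ which sends $M$ to $V$. The target is semi-simple, so the kernel of this functor is $\cN$. As $V$ is faithful, $(\langle M\rangle/\cN)^\natural\simeq\Rep(G,z)$. Proposition~\ref{prop:motives} now gives a fully faithful $\otimes$-functor
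$$\Rep(G,z)\longrightarrow\NNum(k)_F.$$
Its image is stable under subobjects, because $\NNum(k)_F$ is semi-simple. All $F$-valued super-fiber functors on $\Rep(G,z)$ are isomorphic. We therefore obtain a surjection $\sGal(\NNum(k)_F)\twoheadrightarrow G$.

For (i), take $\Delta$ trivial. Let $Q$ be a simple commutative motive and $Q'$ a simple object of $\Rep(G,z)$. By the last assertion of Proposition~\ref{prop:motives}, $\Hom(\one,Q\otimes Q')=0$ unless $Q\simeq Q'\simeq\one$. So the functor from the Deligne tensor product of these two subcategories to $\NNum(k)_F$ is fully faithful. The corresponding homomorphism to $\Ker(t)\times G$ is therefore surjective. \qed

\subsection*{Proof of Corollary~\ref{cor:components}}
By Theorem~\ref{thm:main}(i), both choices of $\mathbf G$ map onto every linearly reductive $G$ with $G=G^+$. This gives (i), since a non-abelian finite simple group has even order by the Feit--Thompson theorem.

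For (ii), let $\tau$ be the involution exchanging the factors of $G\times G$. Let $\widetilde G\subset(G\times G)\rtimes\langle\tau\rangle$ be the open subgroup generated by the identity component and the involutions $(g,g^{-1})\tau$, for $g\in G(F)$. It is linearly reductive and equals $\widetilde G^+$, so it is a quotient of $\mathbf G$. The subgroup $\widetilde G\cap(G\times G)$ has index two and contains all pairs $(g,g^{-1})$. Hence it maps onto $G$ by the first projection. Its preimage in $\mathbf G$ is the required subgroup. \qed

\begin{remark}\label{rk:all}
For an arbitrary field $k$ we can take $k'=k$ and $W=0$ in Proposition~\ref{prop:motives}. Then $\cB_W=\Rep(\bbG_m,-1)$, and the argument above gives a surjection onto $\Ker(t)\times\bbG_m$. So the comparison homomorphism \eqref{eq:comparison} is never injective.
\end{remark}

\begin{remark}
The use of an abstract fiber functor cannot be avoided by assuming the conjectures of \cite{MT}. Under $C_{NC}$, every simple numerical motive is killed by an exterior power or by a symmetric power. This fails for the standard representation of $\mathfrak{osp}(1|2)$. Hence $C_{NC}$ fails over every field transcendental over $\bbQ$.
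\end{remark}

\end{document}
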